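\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cfa}{[a_1,\ldots,a_n]}
\newcommand{\cfb}{[b_1,\ldots,b_m]}
\newcommand{\Fa}{F_{a_1,\ldots,a_n}}
\newcommand{\Fb}{F_{b_1,\ldots,b_m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A short proof of the Lee--Schiffler formula]
{A short proof of the Lee--Schiffler formula for Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Schiffler showed that the Jones polynomial of a 2-bridge link is a
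specialized cluster variable times an explicit signed power of $t$. We give a
short proof of their theorem, including the sign and the exponent. Both
polynomials are written as products of $2\times2$ matrices, and one product is
turned into the other by a rewriting at the places where two braids of the link
meet. The sign and the exponent are the scalars that this rewriting produces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1,FZ4} meet knot theory
through continued fractions. A continued fraction determines a 2-bridge link,
and thus a Jones polynomial \cite{J}. It also determines a snake graph
\cite{CS}, and thus a cluster variable. Lee and Schiffler \cite{LS} discovered
that the first polynomial is a specialization of the second.

To state their theorem, let $\cfb$ be an \emph{even continued fraction}, meaning
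that the $b_i$ are nonzero even integers. Its \emph{type sequence} consists of
the signs $\ve_i=(-1)^{i+1}\sign(b_i)$. We write $V_{\cfb}$ for the Jones
polynomial of its oriented 2-bridge link, and $\Fb$ for its $F$-polynomial
specialized at $y_1=t^{-2}$ and $y_i=-t^{-1}$ for $i>1$. The precise conventions
are recalled in sections \ref{sect Jones} and \ref{sect F}.

\begin{thm}[{\cite[Theorem 7.1]{LS}}]\label{thm main}
For every even continued fraction,
\[
V_{\cfb}=(-1)^{m-\tau}\,t^{j}\,\Fb ,
\]
where $\tau$ is the number of indices $1\le i<m$ with $\ve_i=\ve_{i+1}=+$ and,
with $\sign(b_0)=1$,
\[
j=\sum_{i=1}^m\max\left((-1)^{i+1}b_i+\frac{\sign(b_ib_{i-1})}{2},\ -\frac12\right).
\]
\end{thm}

The purpose of this paper is a short proof. Throughout, we put $q=-t^{-1}$ and
\[
U=\begin{pmatrix}1&0\\1&q\end{pmatrix},\qquad
D=\begin{pmatrix}1&q\\0&q\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\q^{-1}&0\end{pmatrix}.
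\]
The skein relation is multiplication by $D^2$, so the Jones polynomial is
computed by a word in $D^{\pm1}$ and $J$. The $F$-polynomial counts order ideals
of a fence, so it is computed by a word in $U$ and $D$. The identities $DJD=U$
and $UJU=-D$ carry the first word to the second, because they copy the rule that
converts an even continued fraction into a positive one. Apart from the skein
definition of the Jones polynomial, the only result we quote is the standard
expansion formula for $F$-polynomials (Theorem \ref{thm MSW}).

Let us compare this with earlier work. The proof in \cite{LS} determines the
degree and the leading coefficient of the Jones polynomial by separate
inductions, derives a recursion for $\Fb$ from snake graph calculus, and matches
two recursions in six cases. Yacavone \cite{Y} extended the result to the HOMFLY
polynomial. A second route goes through the Kauffman bracket. Kogiso and Wakui
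\cite{KW} computed the bracket from Conway--Coxeter friezes, Sikora \cite{S}
identified the bracket ratio of a rational tangle with a $q$-rational number,
and Tian \cite{T} obtained the bracket as a specialized $F$-polynomial for a
larger class of links. This route gives the Jones polynomial up to a unit. To
recover the unit one needs the extreme term of the bracket and the writhe of the
alternating diagram, which is a computation of its own; see \cite{NT,W,DH}. The
proof below uses no degree estimates, no snake graph calculus, no writhe, and no
isotopy between the even and the alternating diagram.

The ingredients of our proof are known. Matrix products along an even continued
fraction go back to Lickorish and Millett \cite{LM}; for the Jones polynomial see
also \cite{LR,DH}. Transfer matrices for fences appear in \cite{MO,KY}. The
closest source is the work of Morier-Genoud and Ovsienko \cite{MO}. Up to
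conventions, $U$, $D$ and $J$ are their $q$-deformed modular matrices, and they
use the relations among these matrices to pass between positive and negative
continued fractions. Their formulas for the normalized Jones polynomial are
deduced from \cite{LS}; see also \cite[Appendix A]{BBL}. Our contribution is to
apply these relations directly to the skein product of the even diagram, where
they give the polynomial, the sign and the exponent in one step.

Section \ref{sect cf} contains the conversion rule for continued fractions. The
two matrix products are obtained in sections \ref{sect Jones} and \ref{sect F},
and section \ref{sect main} proves the theorem and gives examples.

\section{Even and positive continued fractions}\label{sect cf}

We use the notation $\cfa=a_1+1/[a_2,\ldots,a_n]$, and call a continued fraction
\emph{positive} if its entries are positive integers. We work with words in the
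letters $+$ and $-$, where an exponent denotes repetition of a letter.

\begin{definition}\label{def w}
The \emph{sign word} of an even continued fraction $\cfb$ is the concatenation of
the $m$ blocks $\ve_1^{|b_1|},\ldots,\ve_m^{|b_m|}$. Its \emph{contracted word}
$w$ is obtained as follows: whenever $\ve_i=\ve_{i+1}$, replace the last letter of
block $i$ and the first letter of block $i+1$ by the single letter $-\ve_i$.
\end{definition}

Each block has at least two letters. Hence the replacements do not overlap, and
they do not involve the first or the last letter of the sign word. For example,
$[2,2,-2,4]=27/10=[2,1,2,3]$ has type $(+,-,-,-)$, and the contraction is
\[
{+}{+}\,|\,{-}{-}\,|\,{-}{-}\,|\,{-}{-}{-}{-}
\quad\longmapsto\quad {+}{+}{-}{+}{+}{-}{-}{-}.
\]
The runs of the result have lengths $2,1,2,3$. The next lemma, a word version of
the comparison of snake graphs in \cite[Section 3]{LS}, says that this is a
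general fact.

\begin{lem}\label{lem word}
The number $x=\cfb$ has the sign $\ve_1$ and satisfies $|x|>1$. Moreover, $|x|$
has a positive expansion $\cfa$ such that
$w=\ve_1^{a_1}(-\ve_1)^{a_2}\ve_1^{a_3}\cdots$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Negating all $b_i$ negates
$x$ and every letter of $w$, so we may assume $b_1>0$. The even continued fraction
$x'=[-b_2,\ldots,-b_m]$ has type $(\ve_2,\ldots,\ve_m)$. By induction it has the
sign $\ve_2$ and $|x'|>1$, so $x=b_1-1/x'>1$. Let $|x'|=[a_1',\ldots,a_k']$ be the
expansion given by induction. Then
\[
\begin{array}{lll}
x=[b_1,a_1',\ldots,a_k'], & w=(+)^{b_1}(-)^{a_1'}(+)^{a_2'}\cdots
  & \text{if }\ve_2=-,\\[4pt]
x=[b_1-1,1,a_1'-1,a_2',\ldots,a_k'],\quad
  & w=(+)^{b_1-1}(-)(+)^{a_1'-1}(-)^{a_2'}\cdots\quad & \text{if }\ve_2=+.
\end{array}
\]
If $a_1'=1$ in the second line, then $k\ge2$, and the entries $1,0,a_2'$ merge into
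$1+a_2'$, as do the corresponding runs of $w$.
\end{proof}

\section{Two-bridge links and their Jones polynomials}\label{sect Jones}

\subsection{The oriented link}
Take four horizontal strands in positions $1,2,3,4$. From left to right, insert
2-strand braids $B_1,\ldots,B_m$, where $B_i$ has $|b_i|$ crossings and handedness
given by $\ve_i$. It twists the positions $2,3$ if $i$ is odd and the positions
$1,2$ if $i$ is even. On the left, join $1$ to $2$ and $3$ to $4$. On the right, do
the same if $m$ is odd, and join $2$ to $3$ and $1$ to $4$ if $m$ is even. This is
the link $C\cfb$ of Figure \ref{fig link}. For $m=0$ it is the unknot.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,thick]
\foreach \y in {0,1,2,3} {\draw (0,\y)--(6.6,\y);}
\foreach \y in {1,3} {\draw (0,\y) arc (90:270:0.5);
  \draw (6.6,\y) arc (90:-90:0.5); \draw[->] (0,\y)--(0.6,\y);}
\foreach \y in {0,2} {\draw[->] (0.9,\y)--(0.3,\y);}
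\draw[fill=white] (1,0.7) rectangle (2.2,2.3); \node at (1.6,1.5) {$B_1$};
\draw[fill=white] (2.9,1.7) rectangle (4.1,3.3); \node at (3.5,2.5) {$B_2$};
\draw[fill=white] (4.8,0.7) rectangle (6,2.3); \node at (5.4,1.5) {$B_3$};
\node at (-1,3) {$1$}; \node at (-1,2) {$2$};
\node at (-1,1) {$3$}; \node at (-1,0) {$4$};
\begin{scope}[xshift=10cm]
\foreach \y in {0,1,2,3} {\draw (0,\y)--(4.7,\y);}
\foreach \y in {1,3} {\draw (0,\y) arc (90:270:0.5); \draw[->] (0,\y)--(0.6,\y);}
\foreach \y in {0,2} {\draw[->] (0.9,\y)--(0.3,\y);}
\draw (4.7,2) arc (90:-90:0.5); \draw (4.7,3) arc (90:-90:1.5);
\draw[fill=white] (1,0.7) rectangle (2.2,2.3); \node at (1.6,1.5) {$B_1$};
\draw[fill=white] (2.9,1.7) rectangle (4.1,3.3); \node at (3.5,2.5) {$B_2$};
\end{scope}
\end{tikzpicture}
\caption{The oriented link $C\cfb$ for $m=3$ and $m=2$.}\label{fig link}
\end{figure}

Since $b_i$ is even, each strand leaves $B_i$ in the position in which it entered.
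We may therefore orient the positions $1,3$ to the right and the positions $2,4$
to the left. The two strands of every braid then run in opposite directions, so
the sign of a crossing depends only on its handedness. As in \cite[Section 4]{LS},
the handedness is fixed so that the crossings of $B_1$ have the sign of $b_1$.
Thus the crossings of $B_i$ have the sign $\ve_i$.

\subsection{The skein product}
The Jones polynomial is $1$ on the unknot and satisfies
\[
V(L_-)=t^{-2}\,V(L_+)+(t^{-3/2}-t^{-1/2})\,V(L_0)
\]
for every skein triple $(L_+,L_-,L_0)$. Its value on the 2-component unlink is
$-t^{1/2}-t^{-1/2}$. Since
$D^2=\left(\begin{smallmatrix}1&q+q^2\\0&q^2\end{smallmatrix}\right)$,
the skein relation can be written as
\begin{equation}\label{eq skein}
\bigl(t^{1/2}V(L_0),\,V(L_-)\bigr)=\bigl(t^{1/2}V(L_0),\,V(L_+)\bigr)\,D^2 .
\end{equation}
This gives the following matrix form of the usual recursion
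(compare \cite{LM} and \cite[Section 5]{LS}).

\begin{prop}\label{prop V}
Let $c_i=\ve_i|b_i|$, $\lambda=(1-q,\,q)$ and $\rho=(0,\,q^{-1})^{\mathsf T}$. Then
\[
V_{\cfb}=(-t^{-1/2})^m\ \lambda\,(JD^{-c_1})(JD^{-c_2})\cdots(JD^{-c_m})\,\rho .
\]
\end{prop}

\begin{proof}
Let $C_k=C[b_1,\ldots,b_k]$ for $0\le k\le m$, and let $C_{-1}$ be the 2-component
unlink. Put $V_k=V(C_k)$ and $z_k=(t^{1/2}V_{k-1},\,V_k)$. Fix $k\ge1$. For an even
integer $c$, let $L(c)$ be obtained from $C_k$ by giving the last braid $|c|$
crossings of sign $\sign(c)$.

Switching a crossing of the last braid changes $c$ by $2$. The oriented smoothing
of its first crossing turns both strands back; its other crossings become curls,
and $C_{k-1}$ remains. So $(L(c),L(c-2),C_{k-1})$ is a skein triple for every even
$c$. Also, $L(0)$ is isotopic to $C_{k-2}$: this is clear for $k=1$, and for $k\ge2$
a closing arc caps off $B_{k-1}$, whose crossings become curls. Going from $L(0)$
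to $L(c_k)=C_k$ by \eqref{eq skein}, we get
\[
z_k=(t^{1/2}V_{k-1},\,V_{k-2})\,D^{-c_k}=-t^{-1/2}\,z_{k-1}\,JD^{-c_k}.
\]
The claim follows, because $z_0=(-t-1,\,1)=q^{-1}\lambda$ and $V_m$ is the second
entry of $z_m$.
\end{proof}

\section{Specialized $F$-polynomials}\label{sect F}

\subsection{Fences}
For a word $v$, let $v^\circ$ be the word obtained by deleting its first and last
letters. A word $u=u_1\cdots u_{d-1}$ defines the \emph{fence} $P(u)$. This is the
poset on $\{1,\ldots,d\}$ generated by the relations $k\prec k+1$ if $u_k=+$, and
$k\succ k+1$ if $u_k=-$.

Let $\cfa>1$ be a positive continued fraction. Its snake graph \cite{CS} has
$d=a_1+\cdots+a_n-1$ tiles, and the signs of its interior edges spell the word
\begin{equation}\label{eq u}
u=\bigl((+)^{a_1}(-)^{a_2}(+)^{a_3}\cdots\bigr)^\circ .
\end{equation}
The two positive expansions of a rational number give the same word $u$. As in
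\cite[Section 6]{LS}, take a cluster variable with this snake graph, in a cluster
algebra of surface type with principal coefficients. Let $y_{i_k}$ be the
coefficient attached to the $k$-th tile, and assume that $i_k=1$ exactly when
$k=1$. For instance, one can use type $\mathbb A_d$ and $i_k=k$. The
\emph{$F$-polynomial} $F\cfa$ is obtained by setting all initial cluster variables
equal to $1$. Musiker, Schiffler and Williams expressed it as a sum over perfect
matchings \cite[Section 4]{MSW1} and identified these with order ideals
\cite[Theorem 5.4]{MSW2}. Together, their results read as follows.

\begin{thm}[\cite{MSW1,MSW2}]\label{thm MSW}
With $u$ as in \eqref{eq u}, we have $F\cfa=\sum_I\prod_{k\in I}y_{i_k}$, where $I$
runs over the order ideals of $P(u)$.
\end{thm}

Here the minimal matching is chosen as in \cite{LS}, so that in type $\mathbb A_2$
we have $F[3]=1+y_1+y_1y_2$ and $F[1,2]=1+y_2+y_1y_2$.

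Let $\Fa(q)$ be the specialization of $F\cfa$ at $y_1=q^2$ and $y_i=q$ for $i>1$. For
an even continued fraction with $|\cfb|=\cfa$, the definition of \cite{LS} is
\begin{equation}\label{eq def F}
\Fb=\begin{cases}\Fa(q)&\text{if }b_1>0,\\
q^{d+1}\,\Fa(q^{-1})&\text{if }b_1<0.\end{cases}
\end{equation}

\subsection{The transfer product}
For a word $u$, let $M(u)$ be the matrix product obtained by substituting $U$ for
$+$ and $D$ for $-$. Let $\one=(1,1)^{\mathsf T}$.

\begin{prop}\label{prop F}
If $w$ is the contracted word of $\cfb$, then $\Fb=(1,q^2)\,M(w^\circ)\,\one$.
\end{prop}

\begin{proof}
Index rows and columns by $0$ and $1$. The $(\alpha,\beta)$ entry of $U$ is $q^\beta$
if $\alpha\ge\beta$, that of $D$ is $q^\beta$ if $\alpha\le\beta$, and the remaining
entries are zero. These inequalities are the conditions for
$(\alpha_1,\ldots,\alpha_d)\in\{0,1\}^d$ to be the indicator vector of an order ideal.
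Hence, for any word $u$ of length $d-1$,
\begin{equation}\label{eq ideals}
(1,q^2)\,M(u)\,\one=\sum_{\text{order ideals of }P(u)}q^{2\alpha_1+\alpha_2+\cdots+\alpha_d}.
\end{equation}
For the word $u$ of \eqref{eq u}, this sum is $\Fa(q)$ by Theorem \ref{thm MSW}. If
$b_1>0$, then $w^\circ=u$ by Lemma \ref{lem word}, and we are done. If $b_1<0$, then
$w^\circ$ is $u$ with all letters negated. The order ideals of $P(w^\circ)$ are then
the complements of those of $P(u)$. Taking the complement changes an exponent $e$ in
\eqref{eq ideals} into $d+1-e$, in agreement with \eqref{eq def F}.
\end{proof}

\section{The main result}\label{sect main}

From
$DJ=\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$,
$UJ=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and
$\lambda J=(1,\,q-1)$, one reads off the identities
\begin{gather}
DJD=U,\qquad UJU=-D,\qquad J^2=t\cdot\mathrm{Id},\qquad UJD=qJ,\label{eq rel}\\
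\lambda U=\lambda JD=(1,q^2),\qquad D\rho=\one,\qquad UJ\rho=t\,\one.\label{eq ends}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $N$ be the sum of the $|b_i|$ with $\ve_i=+$, and let $r$ be the number of
maximal runs of plus signs in $(\ve_1,\ldots,\ve_m)$. The last identity in
\eqref{eq rel} gives $U^kJD^k=q^kJ$ for all $k\ge0$. Since $b_i$ is even, the $i$-th
factor in Proposition \ref{prop V} is therefore
\[
JD^{-c_i}=\begin{cases}JD^{|b_i|}&\text{if }\ve_i=-,\\
t^{|b_i|}\,U^{|b_i|}J&\text{if }\ve_i=+.\end{cases}
\]
So the product of these factors is $t^N$ times the sign word, written in the letters
$U$ and $D$, with a $J$ inserted before each negative block and after each positive
block.

We now remove the letters $J$. Between a negative and a following positive block
there is none. Between a positive and a following negative block we find $J^2$,
which is the scalar $t$. Between blocks of equal sign we find $DJD=U$ or $UJU=-D$.
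This is the contraction of Definition \ref{def w}, with a factor $-1$ for each of the
$\tau$ pairs $+,+$. Finally, by \eqref{eq ends}, the vectors $\lambda$ and $\rho$ absorb
the first and the last letter, together with an outer $J$ if there is one. They
become $(1,q^2)$ and $\one$, and a factor $t$ appears if $\ve_m=+$.

Each run of positive blocks has thus contributed one factor $t$, at its right end.
By Propositions \ref{prop V} and \ref{prop F},
\[
V_{\cfb}=(-t^{-1/2})^m\,(-1)^\tau\,t^{N+r}\ (1,q^2)\,M(w^\circ)\,\one
=(-1)^{m-\tau}\,t^{N+r-m/2}\,\Fb .
\]
It remains to see that $j=N+r-m/2$. The $i$-th summand of $j$ is $-\frac12$ if $\ve_i=-$.
If $\ve_i=+$, it is $|b_i|+\frac12$ when $i$ is the first index of its run, and
$|b_i|-\frac12$ otherwise. These add up to $N+r-m/2$.
\end{proof}

The statements of \cite{LS} on the degree and the width now follow from the theorem.

\begin{cor}
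Let $|\cfb|=\cfa$ with positive $a_i$. The polynomial $V_{\cfb}$ has the leading term
$(-1)^{m-\tau}t^j$. Its coefficients weakly alternate in sign, its lowest coefficient is
$\pm1$, and its highest and lowest exponents differ by $a_1+\cdots+a_n$.
\end{cor}

\begin{proof}
By \eqref{eq ideals}, $\Fb$ is a polynomial in $q=-t^{-1}$ with nonnegative coefficients.
Its extreme terms $1$ and $q^{d+1}$ come from the empty and the full ideal.
\end{proof}

\begin{remark}
The proof shows where the special value $y_1=q^2$ comes from. The vector $\lambda$ records
the Jones polynomials of the 2-component unlink and of the unknot, and the first letter
of the word turns it into $(1,q^2)$, whichever sign that letter has.
\end{remark}

\subsection{Examples}

\subsubsection{The trefoil}
The type of $[2,-2]$ is $(+,+)$, and
\[
V_{[2,-2]}=t^{-1}\,t^4\,\lambda\,U(UJU)UJ\,\rho=-t^4\,(1,q^2)\,D\,\one
=-t^4(1+q+q^3)=-t^4+t^3+t .
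\]

\subsubsection{The knot of $27/10$}
For $[2,2,-2,4]$, whose contracted word was found in section \ref{sect cf}, we get
\begin{align*}
V_{[2,2,-2,4]}&=t^{-2}\,t^2\,\lambda\,U^2\,(JJ)\,D\,(DJD)(DJD)\,D^3\rho
 =t\,(1,q^2)\,UDUUDD\,\one\\
&=t\,(1+2q+4q^2+4q^3+5q^4+5q^5+3q^6+2q^7+q^8),
\end{align*}
which agrees with the value given in \cite[Section 5]{LS}.

\end{document}
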